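\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{bems}{Remarks}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\roots}{\boldsymbol{\Delta}}
\newcommand{\Ndbasis}{\mathbf{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ed}[1]{\mathrel{\overset{#1}{\rule[0.5ex]{1.8em}{0.4pt}}}}

\title{Rank 2 Nichols algebras and labelled triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Heckenberger's classification of the rank 2
Nichols algebras of diagonal type with finite root system. The positive
roots are regarded as the vertices of a triangulated polygon, and each
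of them is labelled by its self-braiding. The labels obey two local
rules. The whole list is obtained by applying these rules around one
suitably chosen triangle.
\end{abstract}

\section{Introduction}

A Nichols algebra of diagonal type has a restricted
Poincar\'e--Birkhoff--Witt basis \cite{Kh}, and the degrees of the
generators of this basis form its root system. To decide when the root
system is finite is a basic step in the classification of pointed Hopf
algebras \cite{AS}. In rank 2 and characteristic zero the answer was
found by Heckenberger \cite{H}. It consists of sixteen families, and
the classification in higher rank \cite{H09} builds on it.

The proof in \cite{H} follows the structure constants through
successive reflections, in a case distinction which is nested several
levels deep. It needs estimates in a subsemigroup of
$\mathrm{SL}(2,\ndZ)$, finite order tests for products of matrices,
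and computations inside the Nichols algebra taken from \cite{H04}.
Later Cuntz and Heckenberger \cite{CH2,CH3} described finite Weyl
groupoids of rank 2 by the triangulated polygons of Conway and Coxeter
\cite{CC}. This led to the method of Wang and Heckenberger \cite{WH},
which is the closest earlier work. They show that the sequence of
Cartan numbers contains one of ten short patterns, and then they solve
for the structure constants case by case. Their paper treats positive
characteristic. See \cite[Ch.~15]{HS} for a textbook account in
characteristic zero, and \cite{Cu} for longer patterns.

The proof below keeps the polygon and the idea of looking near an ear.
Indeed, Lemma~\ref{l-tree} is a variant of the pattern theorem in
\cite[Sect.~4]{WH}, with a shorter proof. The simplification comes from
a different choice of unknowns. Structure constants change with every
reflection. We use instead the values of the quadratic form
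$\chi(\alpha,\alpha)$ at the three vertices of one triangle, in the
manner of Conway's topograph \cite{Co}. The condition imposed by a
nearby vertex can then be written down at once, without performing any
reflection, and the patterns need not be treated separately. The
conditions at the ears and at one vertex next to them leave just two
one-parameter families undecided. One further condition, the same for
both families, yields all exceptional examples. No matrices and no
computations in the Nichols algebra occur, and no result of \cite{H}
is used.

Section~\ref{sec-ars} states the two facts on Nichols algebras which
are needed, and derives from them the correspondence with arithmetic
root systems in any rank (Theorem~\ref{t-corr}).
Section~\ref{sec-poly} introduces the labelled polygon. The
classification, Theorem~\ref{t-class}, is stated and proved in
Section~\ref{sec-class}.

The base field $k$ has characteristic zero. We write $k^\times$ for its
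multiplicative group, $\ord q\in\{1,2,\dots,\infty\}$ for the order of
$q\in k^\times$, $R_N$ for the set of elements of order $N$, and
$\ndN_0$ for the set of nonnegative integers.

\section{Arithmetic root systems and Nichols algebras}
\label{sec-ars}

Let $V$ be a braided vector space with basis $x_1,\dots,x_n$ and
braiding $x_i\otimes x_j\mapsto q_{ij}x_j\otimes x_i$, where
$q_{ij}\in k^\times$. Let $E_0=(\Ndbasis_1,\dots,\Ndbasis_n)$ be the
standard basis of $\ndZ^n$ and $\chi$ the bicharacter with
$\chi(\Ndbasis_i,\Ndbasis_j)=q_{ij}$. The Nichols algebra $\cB(V)$ is
graded by $\deg x_i=\Ndbasis_i$, and it has a restricted
Poincar\'e--Birkhoff--Witt basis with homogeneous generators
\cite[Theorem~2]{Kh}. As usual, these are chosen so that a generator of
degree $\alpha$ has height $\ord\chi(\alpha,\alpha)$ if
$\chi(\alpha,\alpha)\ne1$, and infinite height otherwise. Their degrees,
counted with multiplicities, are the \textit{positive roots}. The
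positive roots and their negatives form $\roots=\roots(\cB(V))$.

For $q,r\in k^\times$ put
\[
 m(q,r):=\min\{m\in\ndN_0\mid q^mr=1\ \text{ or }\ 1\ne q\in R_{m+1}\},
\]
with $\min\emptyset=\infty$. If $m=m(q,r)$ is finite, then
\begin{equation}\label{eq-m}
 m<\ord q,\qquad\text{and}\qquad
 q^mr=1\ \text{ unless $r$ is not a power of $q$.}
\end{equation}
For an ordered basis $E=(e_1,\dots,e_n)$ of $\ndZ^n$ and $i\ne j$ let
\[
 m_{ij}:=m\bigl(\chi(e_i,e_i),\,\chi(e_i,e_j)\chi(e_j,e_i)\bigr).
\]
The \textit{reflection} $s_i(E)$ exists if $m_{ij}<\infty$ for all
$j\ne i$. It is the basis in which $e_i$ is replaced by $-e_i$, and
$e_j$ by $e_j+m_{ij}e_i$ for $j\ne i$. Let $\cE$ be the set of all
ordered bases which can be reached from $E_0$ by reflections.

We use the following two facts. For the first see \cite[Lemma~20]{Ro},
\cite[Lemma~3.7]{AS} and \cite[Sect.~3]{H06}. The second is
\cite[Prop.~1]{H06}.
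\begin{itemize}
\item[(N1)] Positive roots lie in $\ndN_0^n$. The only roots on the
line through $\Ndbasis_i$ are $\pm\Ndbasis_i$, and they have
multiplicity one. If $\roots$ is finite, then all reflections of $E_0$
exist.
\item[(N2)] Suppose that $s_i(E_0)=(e'_1,\dots,e'_n)$ exists, and let
$V'$ have the structure constants $\chi(e'_j,e'_l)$. Then the linear
map $\Ndbasis_j\mapsto e'_j$ carries $\roots(\cB(V'))$ onto $\roots$
and preserves multiplicities.
\end{itemize}
By (N2), the statements in (N1) carry over from $E_0$ to every
$E\in\cE$. In particular, $E\subset\roots$, and every root is either
\textit{$E$-positive} or \textit{$E$-negative}, that is, its
coordinates with respect to $E$ are all $\ge0$ or all $\le0$.

\begin{thm}\label{t-corr}
The root system $\roots$ is finite if and only if $\cE$ is finite and
all reflections of all $E\in\cE$ exist. In this case
$\roots=\bigcup_{E\in\cE}E$, and every root has multiplicity one.
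\end{thm}

The condition on $\cE$ means that $(\bigcup_{E\in\cE}E,\chi,E_0)$ is an
\textit{arithmetic root system}. Thus Theorem~\ref{t-corr} is the
correspondence in \cite[Sect.~3]{H}. The proof is the familiar argument
with a longest element, compare \cite[Prop.~2.12]{CH1}.

\begin{proof}
The condition is necessary by (N1) and (N2). Assume that it holds, and
let $R$ be the finite set $\bigcup_{E\in\cE}E$. Passing from $E$ to
$s_i(E)$ changes only the $i$th coordinate of a vector, so $\pm e_i$
are the only roots which change their sign. Choose $E\in\cE$ such that
as few elements of $R$ as possible are both $E_0$-positive and
$E$-positive. No $e_i\in E$ is $E_0$-positive, since otherwise $s_i(E)$
would be a better choice. Hence every root has opposite signs with
respect to $E_0$ and $E$. It therefore changes its sign at some step
$F\to s_i(F)$ on the way from $E_0$ to $E$. Then it belongs to $F$ or
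to $s_i(F)$, and it has multiplicity one.
\end{proof}

\section{The polygon of an arithmetic root system of rank 2}
\label{sec-poly}

From now on let $n=2$. The quadratic form
$Q(\alpha):=\chi(\alpha,\alpha)$ satisfies $Q(-\alpha)=Q(\alpha)$ and
\begin{equation}\label{eq-Q}
 \chi(\alpha,\beta)\chi(\beta,\alpha)
 =\frac{Q(\alpha+\beta)}{Q(\alpha)Q(\beta)},\qquad
 Q(\alpha+\beta)\,Q(\alpha-\beta)=Q(\alpha)^2Q(\beta)^2 .
\end{equation}
The \textit{diagram} of a basis $(\alpha,\beta)$ is the triple
$(q,r,q')=(Q(\alpha),\chi(\alpha,\beta)\chi(\beta,\alpha),Q(\beta))$.
We identify it with $(q',r,q)$. The diagram of $V$ is
$(q_{11},q_{12}q_{21},q_{22})$, and two braided vector spaces are
called twist equivalent if they have the same diagram. With $m=m(q,r)$,
the reflection at $\alpha$ turns $(q,r,q')$ into
\begin{equation}\label{eq-refl}
 (q,\,q^{-2m}r^{-1},\,q^{m^2}r^mq')=
 \begin{cases}
  (q,\,r,\,q') & \text{if $q^mr=1$,}\\
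  (q,\,q^2r^{-1},\,qr^mq') & \text{if $q\in R_{m+1}$.}
 \end{cases}
\end{equation}
If $r$ is not a power of $q$, then neither is $q^2r^{-1}$. So $m$ is
unchanged in either case, and reflections are involutions.

Suppose that all reflections of all $E\in\cE$ exist. Up to the order of
their elements, the bases in $\cE$ then form a sequence
$E_i=(-\beta_{i-1},\beta_i)$, $i\in\ndZ$, with $\beta_0=-\Ndbasis_2$
and $\beta_1=\Ndbasis_1$. The reflection at $\pm\beta_i$ interchanges
$E_i$ and $E_{i+1}$. If $m_i$ is the number $m$ belonging to this
reflection, then
\begin{equation}\label{eq-rec}
 \beta_{i-1}+\beta_{i+1}=m_i\beta_i .
\end{equation}
By Theorem~\ref{t-corr}, $\roots$ is finite if and only if the
$\beta_i$ take only finitely many values.

For the rest of this section let $\roots$ be finite, with $\ell$
positive roots. Equation \eqref{eq-rec} gives
$\det(\beta_{i-1},\beta_i)=1$ for all $i$. No root lies strictly
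between $\beta_{i-1}$ and $\beta_i$, because it would be neither
$E_i$-positive nor $E_i$-negative. Hence the $\beta_i$ run
counterclockwise through $\roots$. The positive roots are
$\beta_1=\Ndbasis_1,\beta_2,\dots,\beta_\ell=\Ndbasis_2$, and
$\beta_{i+\ell}=-\beta_i$.

Regard $\pm\beta_1,\dots,\pm\beta_\ell$, in this order, as the vertices
of a convex $\ell$-gon. The word \textit{side} will always mean a side
of this polygon. The sides correspond to the bases $E_i$, and so each
side has a diagram. The next lemma is known \cite{CC,CH3}.

\begin{lemma}\label{l-tri}
The polygon has a triangulation by diagonals in which exactly $m_i$
triangles meet at $\pm\beta_i$, and in which each vertex of a triangle
is, up to sign, the sum or the difference of the other two. (For
$\ell=2$ there are no triangles.)
\end{lemma}

\begin{proof}
We use induction on $\ell$, assuming only that
$\beta_1=\Ndbasis_1,\dots,\beta_\ell=\Ndbasis_2$ are distinct vectors
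in $\ndN_0^2$, that $\beta_{i+\ell}=-\beta_i$ and
$\det(\beta_{i-1},\beta_i)=1$ for all $i$, and that the integers $m_i$
satisfy \eqref{eq-rec}. If $\ell=2$, then all $m_i$ are zero. Otherwise
let $\beta_i$ be the first of $\beta_1,\dots,\beta_\ell$ with the
largest coordinate sum. Then $1<i<\ell$, and comparing coordinate sums
in \eqref{eq-rec} gives $0<m_i<2$. Thus
$\beta_i=\beta_{i-1}+\beta_{i+1}$. Omitting $\pm\beta_i$ preserves the
assumptions and lowers $m_{i-1}$ and $m_{i+1}$ by one. Triangulate the
smaller polygon and attach the triangle
$\pm\beta_{i-1},\pm\beta_i,\pm\beta_{i+1}$.
\end{proof}

Vertices will be denoted by capital letters. The \textit{label} of a
vertex $A=\pm\alpha$ is $Q(\alpha)$, and it is denoted by the
corresponding small letter $a$. The number of triangles at $A$ is
written $m_A$. The labels obey the following two rules.

\begin{lemma}\label{l-rules}
Let $ABC$ be a triangle of the triangulation.
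\begin{itemize}
\item[\rm(i)] If $AB$ is a side, then its diagram is $(a,\,c/(ab),\,b)$,
and
\[
 a^{m_A-1}c=b\qquad\text{or}\qquad a\in R_{m_A+1}.
\]
\item[\rm(ii)] If $AB$ is a diagonal and $ABC'$ is the other triangle
on it, then $cc'=a^2b^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let the side correspond to $E_i=(-\beta_{i-1},\beta_i)$. Since
$\beta_{i-1}+\beta_i$ is not a root, $C=\pm(\beta_i-\beta_{i-1})$. The
first formula in \eqref{eq-Q} gives the diagram, and the alternative
follows from $m_A=m(a,c/(ab))$.

(ii) Up to sign, one of $C$, $C'$ is the sum of $A$ and $B$, and the
other is their difference. Apply the second formula in \eqref{eq-Q}.
\end{proof}

An \textit{ear} is a triangle two of whose edges are sides. It remains
to choose the triangle to which the rules will be applied.

\begin{lemma}\label{l-tree}
If $\ell\ge4$, then there is a triangle $XYZ$ with the following
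properties.
\begin{itemize}
\item[\rm(i)] An ear $XPY$ is attached to $XY$. Either $XZ$ is a side,
so that $m_X=2$, or an ear is attached to $XZ$ as well, so that
$m_X=3$.
\item[\rm(ii)] One has $m_Y\le5$, or else $m_X=2$ and $m_Z\le3$.
\end{itemize}
\end{lemma}

\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw (0,0) node[below left]{$Y$} -- (3,0) node[below right]{$Z$}
 -- (1.5,1.8) node[above]{$X$} -- cycle;
\draw[very thick] (0,0) -- (0.1,1.3) node[above left]{$P$} -- (1.5,1.8);
\draw[dashed] (1.5,1.8) -- (2.9,1.3) -- (3,0);
\end{tikzpicture}
\end{center}

\begin{proof}
Fix a side, and view the triangles as the nodes of a binary tree which
starts at the triangle on this side. The \textit{apex} of a triangle is
the vertex opposite to the edge it shares with its parent (opposite to
the fixed side, for the first triangle). Its children are attached to
the two edges through the apex.

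Let $T$ be the parent of a deepest triangle, and $X$ its apex. All
children of $T$ are ears. So (i) holds for $T=XYZ$ whenever a child is
attached to $XY$. If $T$ is the first triangle, then $m_Y=2$. Otherwise
let $T'$ be the parent of $T$, and $W$ the apex of $T'$. Apart from
$T'$, the vertex $W$ lies in at most two children and two grandchildren
of $T'$, and in no other triangle. Hence $m_W\le5$. If $W$ lies in a
grandchild, replace $T$ by the parent of this grandchild and take
$Y=W$. If not, then $m_W\le3$ and $XW$ is a side, and we take $Z=W$.
\end{proof}

\section{The classification in rank 2}
\label{sec-class}

Figure~\ref{fig} is the list in \cite[Figure~1]{H}, with the same
numbering of the rows. The diagrams of each row have been joined to a
chain, in which $q\ed{r}q'$ stands for $(q,r,q')$. A diagram
\textit{appears} in the figure if it is formed by an edge of a chain
and the two ends of this edge. To compare with \cite{H}, note that
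$\zeta^{N/2}=-1$ for $\zeta\in R_N$ and even $N$.

\begin{figure}[t]
\centering
{\footnotesize
\renewcommand{\arraystretch}{1.75}
$\begin{array}{r|l|l|l}
 & \text{chain of diagrams} & \text{parameters} & \text{numbers $m$}\\
\hline\hline
1 & q\ed{1}q' & q,q'\in k^\times & 0,0\\
\hline
2 & q\ed{q^{-1}}q & \ord q>1 & 1,1\\
\hline
3 & q\ed{q^{-1}}-1\ed{q}-1\ed{q^{-1}}q & \ord q>2 & 1,1,1,1\\
\hline
4 & q\ed{q^{-2}}q^2 & \ord q>2 & 2,1\\
\hline
5 & q\ed{q^{-2}}-1\ed{q^2}-q^{-1} & \ord q>2 & 2,1,2\\
\hline
6 & q\ed{q^{-1}}\zeta\ed{\zeta^2q}\zeta q^{-1}
  & \zeta\in R_3,\ q^3\ne1 & 1,2,1\\
\hline
7 & \zeta\ed{-\zeta}-1\ed{-\zeta^2}\zeta^2 & \zeta\in R_3 & 2,1,2\\
\hline
8 & \zeta^4\ed{\zeta^{11}}-1\ed{\zeta}\zeta^9\ed{\zeta^5}-1
    \ed{\zeta^7}\zeta^8\ed{\zeta^9}\zeta^4
  & \zeta\in R_{12} & 2,1,3,1,2,2\\
\hline
9 & \zeta^5\ed{\zeta^9}-1\ed{\zeta^3}\zeta^8\ed{\zeta}\zeta^8
    \ed{\zeta^3}-1\ed{\zeta^9}\zeta^5
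  & \zeta\in R_{12} & 3,1,2,2,1,3\\
\hline
10 & \zeta^{11}\ed{\zeta^{10}}-1\ed{\zeta^8}\zeta^{12}\ed{\zeta^{16}}\zeta
  & \zeta\in R_{18} & 4,1,2,2\\
\hline
11 & q\ed{q^{-3}}q^3 & \ord q>3 & 3,1\\
\hline
12 & \zeta\ed{\zeta^5}-1\ed{\zeta^3}\zeta^2\ed{\zeta}\zeta^7
  & \zeta\in R_8 & 3,1,3,1\\
\hline
13 & \zeta\ed{\zeta^{19}}-1\ed{\zeta^5}\zeta^8\ed{\zeta^{11}}\zeta^6
    \ed{\zeta}\zeta^{23}
  & \zeta\in R_{24} & 5,1,2,3,1\\
\hline
14 & \zeta\ed{\zeta^2}-1\ed{\zeta^3}-\zeta^3 & \zeta\in R_5 & 3,1,4\\
   & \zeta\ed{\zeta^{17}}-1\ed{\zeta^3}\zeta^8\ed{\zeta^{13}}-1
    \ed{\zeta^7}\zeta^{11}
  & \zeta\in R_{20} & 3,1,4,1,3\\
\hline
15 & \zeta\ed{\zeta^{27}}\zeta^{20}\ed{\zeta^{13}}-1\ed{\zeta^{17}}
    \zeta^{18}\ed{\zeta^{19}}\zeta^{11}
  & \zeta\in R_{30} & 3,2,1,4,1\\
\hline
16 & \zeta\ed{\zeta^{11}}-1\ed{\zeta^3}\zeta^5 & \zeta\in R_{14} & 3,1,5\\
\hline
\end{array}$}
\caption{The rank 2 diagrams with finite root system}
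\label{fig}
\end{figure}

\begin{thm}\label{t-class}
A two-dimensional braided vector space $V$ of diagonal type has a
finite root system $\roots(\cB(V))$ if and only if its diagram
$(q_{11},q_{12}q_{21},q_{22})$ appears in Figure~\ref{fig}.
\end{thm}

\begin{proof}
Step 1. \textit{The listed diagrams have finite root systems.} The last
column of the figure gives the number $m=m(q,r)$ at each vertex $q$ of
a chain, where $r$ is an adjacent edge. At an inner vertex one has
$q\in R_{m+1}$, and the second line of \eqref{eq-refl} interchanges the
two diagrams which meet there. At an end one has $q^mr=1$, so the
reflection fixes the diagram. There are two exceptions. At the ends of
row 7 the second line of \eqref{eq-refl} applies, and it also fixes the
diagram. In row 8 the two ends are to be identified to one inner
vertex.

All this is read off by substitution, as in \cite{H05}. In row 13, for
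example, write exponents of $\zeta$ modulo 24. Then the three inner
vertices give
\[
 (12,19,1)\mapsto(12,5,8),\quad (8,5,12)\mapsto(8,11,6),\quad
 (6,11,8)\mapsto(6,1,23),
\]
and at the ends one has $5\cdot1+19\equiv0$ and $1\cdot23+1\equiv0$.

Thus each chain is closed under reflections, and the sequence $(m_i)$
is obtained by walking back and forth along it (around it, in row 8).
If no two consecutive $m_i$ are equal to 1, omit all $\beta_i$ with
$m_i=1$. Each of them is the sum of its two neighbours. The remaining
vectors satisfy \eqref{eq-rec}, with each $m_j$ lowered by the number
of omitted neighbours of $\beta_j$. On periods, taken up to rotation,
this operation acts as follows:
\begin{gather*}
 (1,3,1,4),\ (1,4,1,2,2,2)\ \to\ (1,2)\ \to\ (0),\qquad
 (1,3,1,5)\ \to\ (1,3)\ \to\ (1),\\
 (1,5,1,2,3,1,3,2),\ (1,4,1,4,1,2,3,2)\ \to\ (1,3,1,2,2)\ \to\ (1).
\end{gather*}
These ten periods are all that arise from the figure. For the period
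$(0)$ one has $\beta_{i+2}=-\beta_i$, and for $(1)$ one has
$\beta_{i+3}=-\beta_i$. So in every case the $\beta_i$ take finitely
many values, and $\roots$ is finite by Theorem~\ref{t-corr}.

\medskip
Conversely, let $\roots$ be finite. Since the chains are closed under
reflections, it is enough to find one side of the polygon whose diagram
appears in the figure.

\medskip
Step 2. \textit{The case $\ell\le3$.} Let $(q,r,q')$ be the diagram of
a side. If $\ell=2$, then $m(q,r)=0$ and $r=1$, which is row 1. If
$\ell=3$, then $m(q,r)=m(q',r)=1$. Hence $r\ne1$ and
$q,q'\in\{r^{-1},-1\}$, which gives row 2 or row 3.

\medskip
From now on let $\ell\ge4$, and choose $X,Y,Z,P$ as in
Lemma~\ref{l-tree}. The side $XP$ has the diagram
\[
 D=(x,r,p),\qquad r=y/(xp).
\]
Here $m_X=m(x,r)\in\{2,3\}$ and $m_Y\ge2$, so \eqref{eq-m} gives
$\ord x>m_X$ and $\ord y>2$. Since $m_P=1$, the two rules of
Lemma~\ref{l-rules} yield
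\begin{equation}\label{eq-ear}
 y=x\quad\text{or}\quad p=-1,\qquad\text{and}\qquad pz=x^2y^2 .
\end{equation}

Step 3. \textit{The case $m_X=3$, $x^3r\ne1$.} Then $x^2=-1$, and
$y\ne z$ because $x^3r=z/y$. Applying \eqref{eq-ear} to both ears one
gets
\[
 (y=x\ \text{ or }\ z=y^2)\qquad\text{and}\qquad
 (z=x\ \text{ or }\ y=z^2).
\]
These conditions are symmetric in $Y$ and $Z$, so we may assume that
$y\ne x$. Then $z=y^2$ and $D=(x,xy,-1)$. If $z=x$, then $y\in R_8$,
and $D=(y^2,y^3,-1)$ is in row 12. If $y=z^2$, then $y\in R_3$ and
$\zeta:=xy\in R_{12}$, and $D=(\zeta^9,\zeta,-1)$ is in row 8.

\medskip
By Step 3 and \eqref{eq-m} we may now assume that $r=x^{-m_X}$, or that
$m_X=2$, $x\in R_3$ and $r^3\ne1$.

\medskip
Step 4. \textit{The case $y=x$.} Here $D=(x,p^{-1},p)$. If
$r=x^{-m_X}$, then $D$ is in row 4 or row 11. Otherwise it is in row 6.

\medskip
Step 5. \textit{The case $y\ne x$.} Now \eqref{eq-ear} gives
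\[
 p=-1,\qquad r=-y/x,\qquad z=-x^2y^2 .
\]
If $r=x^{-2}$ and $m_X=2$, then $D$ is in row 5. Two families remain:
\[
 \text{(I)}\quad m_X=2,\ \ x\in R_3,\ \ y^3\ne-1;\qquad\qquad
 \text{(II)}\quad m_X=3,\ \ y=-x^{-2}.
\]
Neither of them allows $xy=-1$ or $y\in R_6$. For (I) this follows from
$y^3\ne-1$. For (II) these conditions would imply $x^6=1$, hence
$x^3=-1$ since $\ord x>3$, and then $y=x$. We claim that
\begin{equation}\label{eq-key}
 xy^j=-1\ \text{ for some }j\in\{2,3,4\},\qquad\text{or}\qquad
 y\in R_3\cup R_4\cup R_5 .
\end{equation}
Lemma~\ref{l-rules}(i) for the side $YP$ says that $xy^{m_Y-1}=-1$ or
$y\in R_{m_Y+1}$. This proves \eqref{eq-key} if $m_Y\le5$. Otherwise,
by Lemma~\ref{l-tree}, we are in family (I), $ZX$ is a side, and
$m_Z\le3$. Insert $z=-x^2y^2$ and $R_3=\{x,x^2\}$ into
Lemma~\ref{l-rules}(i) for this side. The two alternatives become
\[
\begin{array}{c|ccc}
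 & m_Z=1 & m_Z=2 & m_Z=3\\
\hline
 z^{m_Z-1}y=x\rule{0pt}{2.6ex} & y=x & xy^3=-1 & y^5=1\\
 z\in R_{m_Z+1} & xy=\pm1 & \ xy^2=-1\text{ or }y^2=-1\ & xy^4=-1
\end{array}
\]
The cases $y=x$, $xy=-1$ and $y=1$ have been excluded, and $xy=1$
implies $y\in R_3$. So \eqref{eq-key} holds again.

\medskip
Step 6. \textit{The solutions of \eqref{eq-key}.} They are collected in
the following table, together with the row and the parameter $\zeta$ of
Figure~\ref{fig} to which they belong.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 & xy^2=-1 & xy^3=-1 & xy^4=-1 & y\in R_3 & y\in R_4 & y\in R_5\\
\hline
\text{(I)} & y=\zeta^5\in R_{12} & y=\zeta^{11}\in R_{18}
 & y=\zeta\in R_{24} & x=\zeta\in R_3 & r=\zeta^{11}\in R_{12}
 & r=\zeta^{13}\in R_{30}\\
 & \text{row 9} & \text{row 10} & \text{row 13} & \text{row 7}
 & \text{row 8} & \text{row 15}\\
\hline
\text{(II)} & y=x & x=\zeta\in R_5 & x=\zeta\in R_{14}
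 & x=\zeta^5\in R_{12} & x=\zeta\in R_8 & x=\zeta\in R_{20}\\
 & \text{excluded} & \text{row 14} & \text{row 16} & \text{row 9}
 & \text{row 12} & \text{row 14}
\end{array}
\]
Consider (I). If $xy^j=-1$, then $y^j\in R_6$, and so $y\in R_{6j}$.
The side $YP$ has the diagram $(y,-x/y,-1)=(y,y^{-j-1},-1)$, which is
the first diagram of the indicated chain. In the last three columns
$r=-y/x$ has order $6$, $12$ and $30$, and $D$ is $(x,-x,-1)$,
$(r^{-4},r,-1)$ and $(r^{20},r,-1)$, respectively.

For (II) substitute $y=-x^{-2}$. The six conditions become $x^3=-1$,
$x^5=1$, $x^7=-1$, $x^2\in R_6$, $x^2\in R_4$ and $x^2\in R_{10}$. The
first one gives $y=x$. Since $\ord x>3$, the others determine the order
of $x$ as stated, and $D=(x,x^{-3},-1)$ is the first diagram of the
indicated chain. This completes the proof.
\end{proof}

\begin{bems}
1. Every row of Figure~\ref{fig} with only finitely many parameter
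values occurs in the table in Step 6. Thus, up to reflections, all
exceptional examples lie in the two families $(x,r,-1)$ with
$x\in R_3$, and $(x,x^{-3},-1)$.

2. The vertices of a chain carry exactly the values of $Q$ on the
roots, and these determine the heights of the generators. Hence
$\cB(V)$ is finite dimensional if and only if its diagram appears in a
chain all of whose vertices are roots of unity different from 1. As in
\cite{H}, one recovers in this way the classification in \cite{H04}.
\end{bems}

\end{document}
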